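\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper,margin=1.1in]{geometry}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The maximal entropy of weighted sums of uniform random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that among weighted sums of $n$ independent uniform random variables with a given variance, the sum with equal weights has the largest Shannon entropy. This holds for every $n$ and answers a question of Eskenazis, Nayar and Tkocz [Ann.\ Probab.\ 46 (2018), 2908--2945]. The same is true for the R\'enyi entropies of all orders $\alpha\le1$, and this range of orders cannot be enlarged. In geometric terms, the marginals of the cube with maximal entropy are exactly those along the main diagonals.
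\end{abstract}

\maketitle

\section{Introduction}

This paper solves an extremal problem for the entropy of sums of independent uniform random variables. The solution rests on the method of matching sign changes, which Eskenazis, Nayar and Tkocz used in \cite{ENT2} to compare moments. We first describe the form in which we need it.

When two weights of such a sum $S$ are moved towards each other with the variance kept fixed, $\E\Phi(S)$ changes at a rate proportional to $\int w''\Phi''$, where $w$ is an even probability density. We show that $w''$ changes sign just once on $(0,\infty)$, at a point $x_0$, however many summands there are. Since $\int w''=0$,
\begin{equation}\label{eq:idea}
\int_\R w''\Psi=2\int_0^\infty w''(x)\big(\Psi(x)-\Psi(x_0)\big)\dd x\ \geq0
\end{equation}
whenever $\Psi$ is a nondecreasing function of $|x|$. For entropy, the relevant $\Phi$ is the negative logarithm of a B-spline, and $\Phi''$ need not be monotone. However, the sign pattern of $w''$ shows that we only need an upper bound on $\Phi''$ in $[0,x_0]$ and a lower bound beyond $x_0$. Such bounds can be proved with enough precision for every number of summands.

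\subsection{Entropy of weighted sums}

The R\'enyi entropy of order $\alpha\in(0,\infty)\setminus\{1\}$ of a random variable $X$ with density $f$ is $h_\alpha(X)=\frac1{1-\alpha}\log\int f^\alpha$. Its limit at $\alpha=1$ is the Shannon entropy $h_1(X)=-\int f\log f$.

For i.i.d.\ random variables $X_i$ with finite variance, Artstein, Ball, Barthe and Naor \cite{ABBN} proved that $h_1(n^{-1/2}\sum_{i\le n}X_i)$ is nondecreasing in $n$. This suggests that equal weights might maximise $h_1(\sum_{i\le n}a_iX_i)$ among all unit vectors. They do so for Gaussian mixtures \cite{ENT1}, but in general this fails already for $n=2$ (see \cite{MNT}). The related concavity conjecture of \cite{BNT} for log-concave variables has also been disproved recently \cite{Luo}.

In \cite{ENT1} the authors asked whether equal weights are optimal when the $X_i$ are uniform on an interval. The analogous statement for moments of order $p\geq2$ is a theorem of Lata\l a and Oleszkiewicz \cite{LO}. For entropy, the case $n=2$ is a direct computation, and we know of no solution in the literature for any $n\ge3$. We answer the question for all $n$. Throughout, $U_1,U_2,\ldots$ are independent and uniform on $[-1,1]$.

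\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1]$ and $n\ge1$. For every unit vector $(a_1,\ldots,a_n)$,
\begin{equation}\label{eq:main}
h_\alpha\Big(\sum_{i=1}^na_iU_i\Big)\le h_\alpha\Big(\frac1{\sqrt n}\sum_{i=1}^nU_i\Big),
\end{equation}
with equality only if $|a_1|=\cdots=|a_n|$. For every $\alpha>1$, inequality \eqref{eq:main} fails for $n=2$.
\end{theorem}

The density of a marginal of the unit cube is its parallel section function. The case $\alpha=1$ therefore has the following reformulation.

\begin{corollary}
Let $X$ be uniform on $Q=[-\frac12,\frac12]^n$. Among unit vectors $u$, the geometric mean
$\exp\E\log\mathrm{vol}_{n-1}\big(Q\cap(X+u^\perp)\big)$
is minimal exactly when $u$ is parallel to a main diagonal of $Q$.
\end{corollary}

We pass from entropy to a linear functional by the inequalities of Gibbs and H\"older, as in \cite{Yu} and \cite{ENT1}. This compares an arbitrary sum with the extremal one, but it does not compare two arbitrary sums. In particular, we do not settle the following stronger statement.

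\begin{question}
Is $h_1(\sum a_iU_i)$ a Schur concave function of $(a_1^2,\ldots,a_n^2)$?
\end{question}

In Section \ref{sec:red} we reduce Theorem \ref{thm:main} to one integral inequality. We prove that inequality for $n\geq7$ in Section \ref{sec:large} and treat the remaining dimensions in Section \ref{sec:small}.

\section{Sign changes and the proof of Theorem \ref{thm:main}}\label{sec:red}

We may rescale and reorder the weights, so let $\ba=(a_1,\ldots,a_n)$ satisfy
\[
a_1\ge\cdots\ge a_n\ge0,\qquad \sum a_i^2=n.
\]
Put $S_\ba=\sum a_iU_i$, $\1=(1,\ldots,1)$ and $\Delta(\ba)=\sum(a_i^2-1)^2=\sum a_i^4-n$. The density of $S_\1$ is the even log-concave function
\begin{equation}\label{eq:spline}
f_n(x)=\frac1{2^n(n-1)!}\sum_{j=0}^n(-1)^j\binom nj(n-2j-x)_+^{n-1}.
\end{equation}
On $(-n,n)$ we set $V=V_n=\log(f_n(0)/f_n)$. For $n\ge3$, the derivative $V'$ is locally Lipschitz. When $\ba\ne\1$ we abbreviate
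\[
a=a_1,\qquad b=a_n,\qquad s=a^2+b^2,
\]
so that $a>1>b$. The total variation of a function on $\R$ is denoted by $\TV$.

\subsection{The kernel}

The first lemma is an infinitesimal version of the comparison of trapezoidal densities in \cite{LO} and \cite[Section 3]{ENT2}.

\begin{lemma}\label{lm:k}
There is an even probability density $k$ of class $C^1$, supported on $[-a-b,a+b]$ and nonincreasing on $[0,\infty)$, such that for bounded measurable $\varphi$,
\begin{equation}\label{eq:k}
\E(U_1^2-U_2^2)\varphi(aU_1+bU_2)=\frac{2(a^2-b^2)}{45}\int_\R k''\varphi .
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(i)] Its variance is $s/7$, and $k(0)\le3/\sqrt{8s}$.
\item[(ii)] For some $x_k\le\sqrt{s/3}$, the function $k''$ is negative and increasing on $[0,x_k)$ and nonnegative on $(x_k,\infty)$. Moreover, $\mu:=\int_0^{x_k}|k''|\le1.59/s$.
\item[(iii)] $\TV(k'')=\frac{15}{2a^3}+\frac{30}{(a+b)^3}$.
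\end{enumerate}
\end{lemma}

\begin{proof}
Integrating $u_1^2-u_2^2$ over the segments $au_1+bu_2=x$ of the square $[-1,1]^2$ gives \eqref{eq:k} with
\[
k''(x)=\begin{cases}
\dfrac{15}{4a^3}\Big(\dfrac{3x^2}{a^2-b^2}-1\Big),&|x|\le a-b,\\[3mm]
\dfrac{45\,\ell^2}{8a^2b^2(a+b)}\Big(1-\dfrac{\ell(a+b)}{3ab}\Big),&\ell:=a+b-|x|\in(0,2b).
\end{cases}
\]
The choices $\varphi=1,x^2,x^4$ show that the corresponding moments of $k''$ are $0$, $2$ and $12s/7$. Hence $k''$ has an even, compactly supported second primitive $k$ with integral $1$ and second moment $s/7$.

On $[0,a+b]$ the function $k''$ increases from $-15/(4a^3)$ to $15/(2(a+b)^3)$, attained at $\ell=2ab/(a+b)$, and then decreases to $0$ (by a jump if $b=0$). This gives (iii), the sign pattern in (ii), and the monotonicity of $k$.

If $a\ge2b$, then $x_k^2=(a^2-b^2)/3$ and $s\mu=\frac{5s\sqrt{a^2-b^2}}{2\sqrt3a^3}\le\frac{25}{16}$. If $a\le2b$, then $x_k=\frac{a^2-ab+b^2}{a+b}\le\frac a2$ and $s\mu=\frac{405\,abs}{32(a+b)^4}\le\frac{405}{256}$. Finally, $k(0)=\int_0^\infty xk''=\frac{3(5a^2-b^2)}{16a^3}$, and $k(0)\sqrt s$ increases with $b/a$ up to $3/\sqrt8$.
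\end{proof}

Let $w=w_\ba$ be the convolution of $k$ with the law of $\sum_{i=2}^{n-1}a_iU_i$. Its support is a compact subset of $(-n,n)$, because $\sum a_i<n$.

\begin{lemma}\label{lm:sign}
There is $x_0>0$ with $x_0^2\le2n-1$ such that $w''\le0$ on $(0,x_0)$ and $w''\ge0$ on $(x_0,\infty)$.
\end{lemma}

\begin{proof}
Let $u$ be continuous, odd and compactly supported, nondecreasing on $[0,m]$ and nonincreasing on $[m,\infty)$. The function $-k'$ is of this kind. The convolution of $u$ with the law of $cU_1$, $c>0$, has derivative $(u(x+c)-u(x-c))/(2c)$. This is nonnegative for $0\le x\le c$. For $x\geq c$, it is nonnegative while $x+c\le m$, nonincreasing while $|x-m|\le c$, and nonpositive afterwards. So the convolution is again of the same kind, and by induction so is $-w'$.

The function $-2xw'(x)$ is a probability density on $(0,\infty)$ with second moment $3\int x^2w=n-4s/7$. As $-w'$ is nondecreasing on $[0,x_0]$, this moment is at least $x_0^2/2$. Since $s\ge1$, the bound on $x_0$ follows.
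\end{proof}

\begin{lemma}\label{lm:transfer}
Let $n\ge3$ and $\delta\in(0,\infty]$. Let $\Phi$ be an even function on $(-n,n)$ with locally Lipschitz derivative, such that $|\Phi(x)|\le C(n-|x|)^{1-n}$. If $\int w_\ba''\Phi''>0$ whenever $0<\Delta(\ba)\le\delta$, then $\E\Phi(S_\ba)<\E\Phi(S_\1)$ for all these $\ba$.
\end{lemma}

\begin{proof}
For $\ba$ near $\1$, the density of $S_\ba$ is at most a constant times $(\sum a_i-|x|)_+^{n-1}\le(n-|x|)_+^{n-1}$. By dominated convergence, $F(\ba)=\E\Phi(S_\ba)$ is continuous at $\1$, and it is clearly continuous elsewhere. Thus $F$ attains its maximum on $\{\Delta\le\delta\}$.

At $\ba\ne\1$, integration by parts gives $\partial F/\partial(a_i^2)=\frac14\E(1-U_i^2)\Phi''(S_\ba)$, with a one-sided derivative if $a_i=0$. Replace $(a^2,b^2)$ by $(a^2-t,b^2+t)$. For small $t>0$ this decreases $\Delta$, while by \eqref{eq:k},
\[
\frac{\mathrm d F}{\mathrm d t}\Big|_{t=0^+}=\frac14\E(U_1^2-U_n^2)\Phi''(S_\ba)=\frac{a^2-b^2}{90}\int w''\Phi''>0 .
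\]
Hence $\1$ is the only maximiser.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The following two statements are proved in the later sections.

\begin{proposition}\label{prop:key}
Let $\ba\neq\1$. If $n\ge4$, or if $n=3$ and $\Delta(\ba)\le0.135$, then $\int w''V''>0$.
\end{proposition}

\begin{lemma}\label{lm:far}
If $n=3$ and $\Delta(\ba)>0.135$, then $h_\alpha(S_\ba)<h_\alpha(S_\1)$ for all $\alpha\in(0,1]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=2$ the density is trapezoidal. With $t=b/a\in[0,1]$ we have $a^2=2/(1+t^2)$ and $h_\alpha(S_\ba)=\log(2a)+\frac1{1-\alpha}\log(1+\frac{1-\alpha}{1+\alpha}t)$, where the last term is $t/2$ for $\alpha=1$. The derivative in $t$ is
\[
\frac{(1-t)(1-\alpha t)}{(1+t^2)(1+\alpha+(1-\alpha)t)},
\]
so the unique maximiser is $t=\min\{1,1/\alpha\}$. This proves both assertions for $n=2$.

Let $n\ge3$ and $\beta=1-\alpha$. By Lemma \ref{lm:far}, we need only consider $\ba$ as in Proposition \ref{prop:key}. Put $\Phi=(e^{\beta V}-1)/\beta$, or $\Phi=V$ if $\beta=0$. Then $\Phi''=e^{\beta V}(V''+\beta V'^2)$. Since $V$ is even and convex, Lemma \ref{lm:sign} and \eqref{eq:idea} give
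\[
\int w''\Phi''\ge e^{\beta V(x_0)}\int w''(V''+\beta V'^2)\ge e^{\beta V(x_0)}\int w''V''>0.
\]
So $\E\Phi(S_\ba)<\E\Phi(S_\1)$ by Lemma \ref{lm:transfer}. By H\"older's inequality, for any function $W$ on $(-n,n)$,
\begin{equation}\label{eq:holder}
h_\alpha(S_\ba)\le\frac\alpha\beta\log\E e^{\beta W(S_\ba)}+\log\int_{-n}^n e^{-\alpha W}.
\end{equation}
For $\beta=0$ the first term is read as $\E W(S_\ba)$, and this is Gibbs' inequality. Take $W=V$. Equality holds in \eqref{eq:holder} for $\ba=\1$, and the theorem follows.
\end{proof}

\section{Proof of Proposition \ref{prop:key} for $n\geq7$}\label{sec:large}

We shall find a quadratic function which lies below $V''$ everywhere and is close to $V''$ on $[0,x_0]$. The first lemma tells us how close it has to be.

\subsection{The negative part of $w''$}

\begin{lemma}\label{lm:J}
We have $J:=\int_0^{x_0}|w''(x)|\big(x^2+\frac n{20}\big)\dd x\le0.44$.
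\end{lemma}

\begin{proof}
If $s\ge4n/5$, we bound $(w'')_-$ by the convolution of $(k'')_-$ with the law of $\sum_{i=2}^{n-1}a_iU_i$. Lemma \ref{lm:k}(ii) gives
\[
J\le\frac{1.59}s\Big(\frac s9+\frac{n-s}3+\frac n{20}\Big)<0.41 .
\]

For smaller $s$, we write $w$ as the density of an independent sum $X_1+X_2+Y$, where $Y$ is symmetric and $X_i$ has an even density $g_i$, nonincreasing on $[0,\infty)$. Let $R_i>0$ be independent with laws $-\mathrm dg_i/g_i(0)$. The measure $\mathrm dg_1*\mathrm dg_2$ equals $g_1(0)g_2(0)$ times the sum of the laws of $\pm(R_1+R_2)$ minus the laws of $\pm(R_1-R_2)$. Also $g_i(0)\E R_i=\frac12$ and $g_i(0)\E R_i^2=\E|X_i|$. Therefore
\begin{equation}\label{eq:J}
J\le g_1(0)g_2(0)\Big(\frac n{20}+\E Y^2\Big)+g_2(0)\E|X_1|+g_1(0)\E|X_2|-\frac12 .
\end{equation}
As $X_i$ is a mixture of symmetric uniform variables, $\E|X_i|\le\frac12(3\E X_i^2)^{1/2}$. We also use Ball's cube slicing inequality \cite{Ball}: the density of $\sum c_iU_i$ is at most $(2\sum c_i^2)^{-1/2}$.

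If $2n/5\le s\le4n/5$, take $g_1=k$ and $Y=0$. With $t=\sqrt{s/(n-s)}\in[\sqrt{2/3},2]$, Lemma \ref{lm:k}(i) and \eqref{eq:J} give
\[
J\le\frac3{80}\Big(t+\frac1t\Big)+\sqrt{\frac3{56}}\,t+\frac3{4\sqrt2\,t}-\frac12\le0.27t+\frac{0.57}t-\frac12<0.42 .
\]

If $s\le2n/5$, then every $a_i^2$ is at most $\frac23(n-s)$. So $a_2^2,\ldots,a_{n-1}^2$ can be split into two groups, each with sum at least $(n-s)/3$. Let $X_1,X_2$ be the corresponding sums, and let $Y$ have density $k$. Then
\[
J\le\frac3{2\sqrt2}\cdot\frac{n/20+s/7}{n-s}+\frac34-\frac12\le\frac{15}{56\sqrt2}+\frac14<0.44 .\qedhere
\]
\end{proof}

\subsection{The central range}

In the rest of this section $n\geq7$, and we write
\[
\e=\frac1n,\qquad\nu=n+0.6,\qquad\theta=\frac{x^2}{2n},\qquad q=\frac{1.8x^2}{\nu^2}.
\]
Let $\phi(t)=\sin t/t$. Let $\chi(t)=\cos^{5/3}(t/\sqrt5)$ for $0\le t\le\pi\sqrt5/2$, and $\chi(t)=0$ for larger $t$. We compare $f_n(x)=\frac1\pi\int_0^\infty\phi^n\cos(xt)\dd t$ with $g(x)=\frac1\pi\int_0^\infty\chi^n\cos(xt)\dd t$. Cauchy's formula \cite[5.12.5]{NIST} states that
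\[
\int_0^{\pi/2}\cos^Nt\,\cos(2\xi t)\dd t=\frac{2^{-N-1}\pi\,\Gamma(N+1)}{\Gamma(1+N/2+\xi)\Gamma(1+N/2-\xi)}.
\]
Hence, for $\theta\le1$,
\[
L(x):=\log\frac{g(0)}{g(x)}=\log\frac{\Gamma(M+\xi)\Gamma(M-\xi)}{\Gamma(M)^2},\qquad M=1+\frac{5n}6,\quad\xi=\frac{\sqrt5x}2 .
\]
Thus $L''=\sum_{j\ge0}B_jx^{2j}$, where $B_j=\frac52(\frac54)^j(2j+1)\sum_{m\ge0}(M+m)^{-2j-2}$. The trapezoid and midpoint rules for convex functions give
\begin{equation}\label{eq:B}
\frac{3\cdot1.8^j\,(n+1.8+1.2j)}{(n+1.2)^{2j+2}}\le B_j\le\frac{3\cdot1.8^j}{\nu^{2j+1}} .
\end{equation}
For $\theta\le1$ we have $q\le0.4363$, and summing the upper bounds yields
\begin{equation}\label{eq:L}
L''\le\frac3{\nu(1-q)},\qquad\frac{L'}x\le\frac{3\artanh\sqrt q}{\nu\sqrt q},\qquad L\le\frac{3x^2}{2\nu}\Big(1+\frac q6+0.09q^2\Big).
\end{equation}
At $\theta=1$ we have $q=6p(1-p)$ with $p=n/\nu\in[\frac{35}{38},1)$. The resulting bounds on $nL''$, $nL'^2$ and $L$ decrease in $p$, so they are at most $4.91$, $22.06$ and $3.012$. By convexity in $\theta$,
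\begin{equation}\label{eq:L2}
e^L\le20.4^\theta,\qquad L'^2+L''\le(3+24\theta)\e\qquad(0\le\theta\le1).
\end{equation}

\begin{lemma}\label{lm:delta}
Let $\delta_j=\frac1{\pi g(0)}\int_0^\infty t^j|\phi^n-\chi^n|\dd t$. Then $\delta_0\le0.032\e^2$ and $\delta_2\le0.87\e^3$.
\end{lemma}

\begin{proof}
The product formulas for sine and cosine give, on $[0,\pi)$,
\[
\log\frac\chi\phi=\sum_{j\ge3}d_jt^{2j},\qquad d_j=\frac{\zeta(2j)}{j\pi^{2j}}\vartheta_j,\qquad\vartheta_j=1-\frac53\cdot\frac{4^j-1}{5^j}.
\]
Here $d_3=0.16/2835$, $d_4=0.15d_3$, and $0<d_{j+1}\le0.115d_j$ for $j\ge4$. The last bound is a direct computation for $j=4$, and follows from $\vartheta_{j+1}/\vartheta_j\le1+1.3/j$ for $j\ge5$. So for $X=t^2\le6.5$,
\[
0\le\log\frac\chi\phi\le d_3X^3\,\frac{1+0.035X}{1-0.115X}\le d_3X^3e^{0.15X+0.015X^2}.
\]
For all $t$ we have $\chi^n\le\exp(-\frac{nX}6-\frac{7X^2}{180}-\frac{7X^3}{3375})$. We claim that, with $K=7.15\cdot10^{-5}$,
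\[
0\le\chi^n-\phi^n\mathbf 1_{[0,\pi]}\le Knt^6e^{-nt^2/6}.
\]
For $X\le6.5$, use $\chi^n-\phi^n\le n\chi^n\log(\chi/\phi)$ and $0.15X+(0.015-\frac7{180})X^2\le0.2355$. For $X\ge6.5$, use $\chi^ne^{nX/6}\le0.11\le7KX^3$.

Wallis' bound $\int_0^{\pi/2}\cos^N\ge\sqrt{\pi/(2N+2)}$ gives $\pi g(0)\ge\sqrt{3\pi/(2\nu)}$. Integrating the Gaussian, we see that the part just estimated contributes at most $405K\sqrt{\nu/n}\,\e^2\le0.0302\e^2$ to $\delta_0$, and at most $21\cdot0.0302\e^3$ to $\delta_2$.

It remains to estimate $\phi^n$ on $[\pi,\infty)$. Let $M_m$ be the maximum of $|\phi|$ on $[m\pi,(m+1)\pi]$. Then $M_1\le0.2173$, $M_2\le0.1284$ and $M_m\le1/(m\pi)$. For $j\in\{0,2\}$, we have $(\log(t^j|\phi|^7))''\le-7+7/\pi^2<-2\pi$ inside this interval. So the integral of $t^j|\phi|^7$ over the interval is at most its maximum, which is at most $M_m^{7-j}$. As $\sum M_m^5\le5.4\cdot10^{-4}$,
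\[
\int_\pi^\infty t^j|\phi|^n\le5.4\cdot10^{-4}\cdot0.2173^{\,n-5-j}.
\]
This contributes at most $0.0016\e^2$ to $\delta_0$ and $0.2355\e^3$ to $\delta_2$, the worst case being $n=7$.
\end{proof}

\begin{lemma}\label{lm:approx}
For $0\le\theta\le1$,
\[
|V''-L''|\le(1+4\theta+32\theta^2)\e^3,\qquad|V'-L'|\le1.014\cdot20.4^\theta\e^2\sqrt{0.032(0.032L'^2+0.87\e)} .
\]
\end{lemma}

\begin{proof}
Write $f_n=g(1+r)$, so that $r(x)=\frac1{\pi g(0)}\mathrm{Re}\int_0^\infty(\phi^n-\chi^n)e^{L(x)+ixt}\dd t$. Put $\bar r=e^L\delta_0\le0.0134$ and $\eta=e^L(\delta_2+(L'^2+L'')\delta_0)$. Differentiation and the Cauchy--Schwarz inequality give
\[
|r|\le\bar r,\qquad|r''|\le\eta,\qquad r'^2\le e^{2L}\delta_0(\delta_2+L'^2\delta_0)\le\bar r\eta .
\]
Since $V'-L'=-r'/(1+r)$, the second assertion follows. Moreover, by \eqref{eq:L2},
\[
|V''-L''|\le\frac{\eta}{(1-\bar r)^2}\le20.4^\theta(1+0.8\theta)\e^3 .
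\]
The power series of $20.4^\theta(1+0.8\theta)$ has nonnegative coefficients, its linear coefficient is less than $4$, and its value at $1$ is less than $37$. This gives the first assertion.
\end{proof}

We now rescale. Define
\[
\Omega(\theta)=n^2\Big(V''(x)-\frac3n\Big),\qquad\omega=n^2\Big(B_0-\frac3n\Big),\qquad\kappa=\frac3{1-2\e}-\omega+\e,
\]
and let $\Lambda(\theta)=\omega-\e+\kappa\theta$. By \eqref{eq:B}, $-1.8\le\omega\le-1.8+1.08\e$, so
\begin{equation}\label{eq:kappa}
4.8+5.9\e+12\e^2\le\kappa\le4.8+9.4\e .
\end{equation}

\begin{lemma}\label{lm:central}
The following hold.
\begin{enumerate}
\item[(i)] $\Omega\ge\Lambda$ for $0\le\theta\le1$.
\item[(ii)] $\Omega\le\Lambda+\frac94\kappa(\theta+\frac1{40})$ for $0\le\theta\le1-\e/2$.
\item[(iii)] $V'(x)/x\le3(n-1)/(n^2-x^2)$ for $0.65\le\theta\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) From \eqref{eq:B} we get $2n^3B_1\ge10.8-19.5\e$ and $4n^4B_2\ge24\e$. By Lemma \ref{lm:approx},
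\[
\Omega\ge\omega-\e+(10.8-23.5\e)\theta-8\e\theta^2\ge\omega-\e+(10.8-31.5\e)\theta .
\]
The last slope is at least $\kappa$, by \eqref{eq:kappa} and $40.9\e<6$.

(ii) We have $\Omega\le n^2(L''-3\e)+\e(1+4\theta+32\theta^2)$. This bound is convex in $\theta$, so it suffices to check it at the endpoints. At $\theta=0$ we need $2\e\le9\kappa/160$, which follows from \eqref{eq:kappa}. At $\theta=1-\e/2$, by \eqref{eq:L}, the bound is at most
\[
\frac{9-6.48\e}{1-2.4\e+2.16\e^2}+\e(37-32\e)\le9+55\e-32\e^2 .
\]
The right-hand side of (ii) at this point equals
\[
\frac3{1-2\e}+\kappa(2.30625-1.625\e)\ge14.07+11.8\e+27\e^2 .
\]
The difference $5.07-43.2\e+59\e^2$ is positive for $\e\le1/7$.

(iii) Let $x>0$. For $n=7$ and $x\geq\sqrt{9.1}>3$, formula \eqref{eq:spline} shows that $f_7$ is proportional to $\ell^6(1-7z^6)$, where $\ell=7-x$ and $z=(1-2/\ell)_+$. Hence $V'=\frac6\ell\cdot\frac{1-7z^5}{1-7z^6}$, and we need $\frac{1-7z^5}{1-7z^6}\le\frac{3x}{7+x}$. This is clear for $x\ge3.5$. For $3\le x\le3.5$ we have $z=\frac{5-x}{7-x}$, and it suffices to have $7z^5(1-z)\ge\frac{7-2x}{7+x}$, that is, $14(5-x)^5(7+x)\ge(7-2x)(7-x)^6$. This holds at $x=3$, where it reads $4480\ge4096$. The ratio of the two sides increases on $[3,3.5)$, because $\frac2{7-2x}+\frac6{7-x}\ge\frac72>\frac5{5-x}$.

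Now let $n\ge8$. Then $q\le0.39$, and $\sqrt q/\artanh\sqrt q\ge1-0.38q$ in this range. By \eqref{eq:L} and $n/\nu\le1-0.55\e$,
\[
3x/L'\ge n+0.6-1.368\theta+0.75\theta\e,
\]
and the right-hand side is at most $n$. Next, $L'^2\ge B_0^2x^2\ge10\e$, so Lemma \ref{lm:approx} gives $V'\le L'(1+0.063\cdot20.4^\theta\e^2)$. Also $\frac{n^2-x^2}{n-1}\le n-(2\theta-1)(1+\e)$. Therefore
\[
\frac{3x}{V'}-\frac{n^2-x^2}{n-1}\ge(0.632\theta-0.4)+\e\big(2.75\theta-1-0.063\cdot20.4^\theta\big).
\]
Both brackets are concave in $\theta$ and positive at $\theta=0.65$ and $\theta=1$.
\end{proof}

\subsection{The tails}

For $\theta\geq1$ we argue by induction on $n$. Put $T_n(x)=3(n-1)/(n^2-x^2)$. In the rescaled variables,
\[
n^2\Big(T_n-\frac3n\Big)=\frac{6\theta-3}{1-2\e\theta}.
\]
This function of $\theta$ is convex and lies below $\Lambda$ at $0$. It equals $\Lambda$ at $1$, where its slope is at least $6+18\e>\kappa$. Consequently,
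\begin{equation}\label{eq:cross}
n^2(T_n-3\e)\le\Lambda\ \text{ for }\theta\le1,\qquad n^2(T_n-3\e)\ge\Lambda\ \text{ for }1\le\theta<n/2 .
\end{equation}

\begin{lemma}\label{lm:tail}
For $n\ge7$ and $\sqrt{2n}\le x<n$ we have $V_n'(x)/x\le T_n(x)\le V_n''(x)$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:spline} gives the classical B-spline recurrences
\begin{gather*}
2f_n'(x)=f_{n-1}(x+1)-f_{n-1}(x-1),\\
2(n-1)f_n(x)=(n+x)f_{n-1}(x+1)+(n-x)f_{n-1}(x-1).
\end{gather*}
For $0<x<n-2$ put $y=x/n$, $\sigma=\frac12\int_{x-1}^{x+1}V_{n-1}'$ and $\tau=\tanh\sigma$. The recurrences become
\begin{equation}\label{eq:rec}
V_n'=\frac{n-1}n\cdot\frac\tau{1-y\tau},\qquad V_n''=\frac{n-1}{n^2}\cdot\frac{\tau^2+n\sigma'(1-\tau^2)}{(1-y\tau)^2}.
\end{equation}
The first inequality of the lemma is thus equivalent to
\begin{equation}\label{eq:tau}
\tau\le\frac{3y}{1+2y^2},
\end{equation}
which is trivial for $y\ge\frac12$. For $x\ge n-2$ we have $V_n'=(n-1)/(n-x)$, and both inequalities are immediate.

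Let $n=7$. Then $y>\frac12$, so the first inequality holds. With $\ell=7-x$, the function $7(1-2/\ell)_+^6$ is convex for $\ell\le7$, so \eqref{eq:spline} gives $V_7''\ge6/\ell^2\ge T_7$.

Now let $n\ge8$ and $\sqrt{2n}\le x<n-2$, and assume the lemma for $n-1$. By Lemma \ref{lm:central}(i) and \eqref{eq:cross}, $V_{n-1}''\ge T_{n-1}$ then holds on all of $[0,n-1)$. Since $(\sqrt{2n}-1)^2\ge0.65\cdot2(n-1)$ for $n\ge9$, Lemma \ref{lm:central}(iii) also gives $V_{n-1}'(t)\le tT_{n-1}(t)$ on $[x-1,x+1]$ for these $n$.

We first prove \eqref{eq:tau}. We may assume $y<\frac12$, which forces $n\ge9$. With $\lambda=n/(n-2)\le9/7$, integration gives
\[
\sigma\le\frac3{\lambda-1}\big(\artanh\lambda y-\artanh y\big).
\]
On the other hand, $\artanh\frac{3y}{1+2y^2}=\artanh y+\artanh2y$. It therefore suffices to show that
\[
\Sigma:=\sum_{j\text{ odd}}\frac{c_j}jy^j\ge0,\qquad c_j=1+2^j-3(1+\lambda+\cdots+\lambda^{j-1}).
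\]
Put $Y=2/n\le2/9$, so that $\lambda=1/(1-Y)$ and $y^2\ge Y$. We have $c_1=0$ and $c_j>0$ for $j\ge5$. Moreover,
\[
c_3/3\ge-Y(3+5.6Y),\qquad c_5\ge18-52Y,\qquad c_7\ge78,\qquad c_9\ge422 .
\]
Indeed, $c_3/Y$, $c_5$, $c_7$ and $c_9$ are concave in $Y$, so it is enough to check these at $Y=0$ and $Y=2/9$. Hence $\Sigma\ge y^3Y(0.6-5Y+46Y^2)>0$.

For the second inequality, the convexity of $T_{n-1}$ and $2x^2\ge n$ give
\[
n\sigma'\ge nT_{n-1}(x)\ge\frac3{1-y^2}.
\]
By \eqref{eq:rec}, it remains to check that $(1-y^2)\tau^2+3(1-\tau^2)\ge3(1-y\tau)^2$. This is equivalent to \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $n\ge7$]
By Lemma \ref{lm:central}(i), Lemma \ref{lm:tail} and \eqref{eq:cross}, we have $\Omega\ge\Lambda$ for all $x\in[0,n)$. By Lemma \ref{lm:sign}, $w''\geq0$ beyond $x_0$, and Lemma \ref{lm:central}(ii) applies on $[0,x_0]$. Since $\int_0^\infty w''=0$ and $\int_0^\infty x^2w''=1$, Lemma \ref{lm:J} yields
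\[
n^2\int_0^\infty w''V''\dd x=\int_0^\infty w''\Lambda\dd x+\int_0^\infty w''(\Omega-\Lambda)\dd x\ge\frac\kappa{2n}\Big(1-\frac94J\Big)>0 .\qedhere
\]
\end{proof}

\section{Low dimensions}\label{sec:small}

For $n\le6$ we approximate $V'$ by a function which is convex on $[0,n)$, and control the error by integrating by parts.

\subsection{The cases $n=4,5,6$}

Define
\[
P_4=0.64x+0.026x^3,\qquad P_5=0.52x+0.016x^3,\qquad P_6=0.192x+\frac{10.4x}{40-x^2},
\]
and let $(\epsilon_4,\epsilon_5,\epsilon_6)=(0.028,\,0.011,\,0.007)$. On $(-n,n)$, the third derivatives $P_n'''$ are at least $0.156$, $0.096$ and $0.039$ respectively. In each case,
\begin{equation}\label{eq:P}
\min P_n'''>5.3\,\epsilon_n .
\end{equation}

\begin{lemma}\label{lm:table}
For $n\in\{4,5,6\}$, the function $H=V'-P_n$ satisfies $|H|\le\epsilon_n$ on $[0,n-2]$. On $[n-2,n)$ it is convex and at least $-\epsilon_n$.
\end{lemma}

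\begin{proof}
Let $D=f_n$ for $n=4,5$, and $D=(40-x^2)f_6$ for $n=6$. On each interval $[u,v]$ in the table below, $D$ and $G=HD$ are polynomials of degree at most $n+2$, with rational coefficients given by \eqref{eq:spline}. Expand them in the Bernstein basis $\binom{n+2}j(x-u)^j(v-x)^{n+2-j}$, with coefficients $D_j$ and $G_j$. All $D_j$ are positive, so $H$ is a weighted mean of the ratios $G_j/D_j$. The table lists $1000\,G_j/D_j$ for $j=0,\ldots,n+2$, each to within $0.1$, and this proves the first assertion.
\[
\begin{array}{c|c|rrrrrrrrr}
n&[u,v]&&&&&&&&&\\\hline
4&[0,1]&0&18.3&18.4&10.2&-0.4&-9.0&-13.8&&\\
4&[1,1.5]&-13.8&-16.6&-18.2&-18.1&-15.9&-11.8&-6.4&&\\
4&[1.5,2]&-6.4&0.0&8.4&17.9&25.8&27.0&12.0&&\\\hline
5&[0,1]&0&0.2&0.5&1.2&3.0&5.9&9.2&9.5&\\
5&[1,2]&9.5&9.8&6.1&0.8&-4.2&-7.8&-9.8&-10.1&\\
5&[2,3]&-10.1&-10.6&-8.0&-2.3&4.4&7.2&2.7&8.0&\\\hline
6&[0,1]&0&0.3&0.6&0.7&0.4&0.0&-0.4&-0.7&-0.9\\
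6&[1,2]&-0.9&-1.0&-1.0&-0.7&-0.2&0.4&0.7&0.3&-0.2\\
6&[2,3]&-0.2&-1.0&-2.2&-3.0&-3.3&-2.9&-2.1&-1.1&-0.2\\
6&[3,4]&-0.2&1.3&2.7&3.0&1.3&-2.5&-6.1&-5.7&-1.3
\end{array}
\]
On $[n-2,n)$ we have $V'=(n-1)/(n-x)$, and $H''=2(n-1)/(n-x)^3-P_n''>0$. For $n=5,6$ we have $H'(n-2)>0$, so $H$ increases there. For $n=4$, the tangent at $x=2.32$, where $H>-0.024$ and $0<H'<0.004$, shows that $H>-0.026$ on $[2,4)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} for $n=4,5,6$]
Let $c=a_2$. By Lemma \ref{lm:k}, $\TV(w'')$ is at most $\TV(k'')\le37.5/a^3$. It is also at most $\|k''\|_1/c=4\mu/c\le6.36/(sc)$. If $c\le0.32$, then $a^2\ge4-3c^2\ge3.69$. If $0.32\le c\le1$, then $sc\ge c(4-2c^2)\ge1.2$. If $c\ge1$, then $sc\ge s\ge n/(n-1)\ge1.2$. In all cases $\TV(w'')\le5.3$.

By Lemma \ref{lm:table}, the function $Q=(H-\epsilon_n)_+$ is convex on $[0,n)$ and vanishes near $0$. Extend it to an odd function. Then $V'=P_n+Q+r$ with $|r|\le\epsilon_n$, and $\int w''Q'\ge0$ by \eqref{eq:idea}. Integrating by parts and using \eqref{eq:P}, we obtain
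\[
\int w''V''\ge\int wP_n'''-\epsilon_n\TV(w'')>0 .\qedhere
\]
\end{proof}

\subsection{The case $n=3$}

Here $V=-\log(1-x^2/3)$ on $[0,1]$ and $V=\log6-2\log(3-x)$ on $[1,3)$. Let $W$ be the even function with $W=\frac25x^2+\frac1{80}x^4$ on $[0,2]$ and $W'=V'$ on $[2,3)$. It is of class $C^1$, and $W''$ jumps upwards at $2$. Thus
\begin{equation}\label{eq:W}
W''-0.15x^2\ \text{ is nondecreasing on }[0,3),\qquad W''\ge0.8 .
\end{equation}
The difference $r=V-W$ is constant on $[2,3)$, with value $\log6-1.8=-0.008\ldots$. It has two critical points in $(0,2)$. One is the root of $x^4+13x^2-8$ in $(0,1)$, where $r=-0.0213\ldots$. The other is the root of $x^3-x^2+14x-20$ in $(1,2)$, where $r=0.0198\ldots$. Hence
\begin{equation}\label{eq:r}
-0.022\le r\le0.020 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:key} for $n=3$]
The numbers $a_i^2-1$ sum to zero. So $\Delta\le0.135$ implies $b^2\ge1-\sqrt{2\Delta/3}\ge0.7$ and $a_2^2\ge1-\sqrt{\Delta/6}\ge0.85$. By Lemma \ref{lm:k}(iii), $\TV(w''')\le\TV(k'')/a_2\le13.5$. Using \eqref{eq:idea}, \eqref{eq:W} and \eqref{eq:r}, we get
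\[
\int w''V''=\int w''W''+\int w''(r+0.001)''\ge0.3-0.021\cdot13.5>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:far}]
Let $\beta=1-\alpha>0$, $\Phi=(e^{\beta W}-1)/\beta$ and $\gamma=0.3+1.92\beta$. By \eqref{eq:W}, away from the upward jump of $\Phi''$ at $2$ we have $\Phi'''\ge W'''+3\beta W'W''\ge\gamma x$ on $(0,3)$. So $\Phi''-\gamma x^2/2$ is nondecreasing there. By \eqref{eq:idea}, Lemma \ref{lm:transfer} applies to $\Phi-\gamma'x^4/24$ for every $\gamma'<\gamma$. Since $\E S_\1^4-\E S_\ba^4=2\Delta/15$, we obtain
\[
\E\Phi(S_\1)-\E\Phi(S_\ba)\ge\gamma\Delta/180 .
\]
Put $Z=\E e^{\beta W(S_\1)}$. As $\E e^{V(S_\1)}=6f_3(0)=9/4$, Jensen's inequality and \eqref{eq:r} give $Z\le(\frac94e^{0.022})^\beta\le1+2\beta$. Hence $\gamma\ge0.3Z$, and
\[
\E e^{\beta W(S_\ba)}\le Z(1-\beta\Delta/600).
\]
Let $\E_*$ denote expectation with respect to the density proportional to $e^{-\alpha V}$. Then \eqref{eq:holder} gives
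\begin{align*}
h_\alpha(S_\ba)+\frac{\alpha\Delta}{600}&\le\frac\alpha\beta\log Z+\log\int e^{-\alpha W}\\
&=h_\alpha(S_\1)+\frac\alpha\beta\log\E_*e^{-\beta r}+\log\E_*e^{\alpha r}.
\end{align*}
By \eqref{eq:r} and Hoeffding's lemma \cite{Hoe}, $\log\E_*e^{tr}\le t\,\E_*r+0.042^2t^2/8$ for real $t$. The linear terms cancel, so
\[
h_\alpha(S_\ba)-h_\alpha(S_\1)\le\alpha\Big(\frac{0.042^2}8-\frac\Delta{600}\Big)=\frac\alpha{600}(0.1323-\Delta)<0 .
\]
Letting $\alpha\to1$ gives the same bound for Shannon entropy.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBN} S.~Artstein, K.~Ball, F.~Barthe and A.~Naor, Solution of Shannon's problem on the monotonicity of entropy, \emph{J. Amer. Math. Soc.} 17 (2004), 975--982.

\bibitem{Ball} K.~Ball, Cube slicing in $\R^n$, \emph{Proc. Amer. Math. Soc.} 97 (1986), 465--473.

\bibitem{BNT} K.~Ball, P.~Nayar and T.~Tkocz, A reverse entropy power inequality for log-concave random vectors, \emph{Studia Math.} 235 (2016), 17--30.

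\bibitem{ENT1} A.~Eskenazis, P.~Nayar and T.~Tkocz, Gaussian mixtures: entropy and geometric inequalities, \emph{Ann. Probab.} 46 (2018), 2908--2945.

\bibitem{ENT2} A.~Eskenazis, P.~Nayar and T.~Tkocz, Sharp comparison of moments and the log-concave moment problem, \emph{Adv. Math.} 334 (2018), 389--416.

\bibitem{Hoe} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{LO} R.~Lata\l a and K.~Oleszkiewicz, A note on sums of independent uniformly distributed random variables, \emph{Colloq. Math.} 68 (1995), 197--206.

\bibitem{Luo} C.~Luo, Near-Gaussian counterexamples to the Ball--Nayar--Tkocz entropy concavity conjecture, arXiv:2609.11418 (2026).

\bibitem{MNT} M.~Madiman, P.~Nayar and T.~Tkocz, Two remarks on generalized entropy power inequalities, in \emph{Geometric Aspects of Functional Analysis: Israel Seminar (GAFA) 2017--2019, Volume II}, Springer, 2020.

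\bibitem{NIST} F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Yu} Y.~Yu, On an inequality of Karlin and Rinott concerning weighted sums of i.i.d.\ random variables, \emph{Adv. in Appl. Probab.} 40 (2008), 1223--1226.

\end{thebibliography}

\end{document}
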